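\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Po}{\mathrm P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\socle}{socle}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Compressed rings and the injective hull]{Poincar\'e series of compressed local Artinian rings by way of the injective hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

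\subjclass[2020]{13D02, 13D07, 13D40, 13E10}
\keywords{compressed ring, Golod homomorphism, injective hull, Poincar\'e series, Tate resolution}

\begin{abstract}
Suppose that the top socle degree $s$ of a compressed local Artinian ring $(R,\m)$ is odd, that $5\le s$, and that the socle meets $\m^{s-1}$ only in $\m^s$. Kustin, \c{S}ega, and Vraciu showed that $R$ is the image of a regular ring or a hypersurface ring under a Golod homomorphism, and they found a common denominator for the Poincar\'e series of the finitely generated $R$-modules. We give a short proof of their whole theorem. It rests on a direct sum decomposition of one power of $\m$ and on one identity in Tate's construction.
\end{abstract}

\maketitle

\section{Introduction.}

The Betti numbers of a finitely generated module $M$ over a local ring $(R,\m,k)$ are recorded in the Poincar\'e series
$$\Po^R_M(z)=\sum_{i=0}^\infty \dim_k\Tor_i^R(M,k)\,z^i.$$
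Anick \cite{An} showed that this series need not be rational, and it is natural to ask what happens for a typical ring. Among graded Artinian algebras over an infinite field with a prescribed admissible socle, the typical ones are compressed \cite{I84,FL}.

Rossi and \c{S}ega \cite{RS} proved that, over a compressed Gorenstein ring with top socle degree $s\ne3$, all of the series $\Po^R_M(z)$ are rational and have a common denominator. Kustin, \c{S}ega, and Vraciu \cite[Thm.~7.1]{KSV} reached this conclusion for every compressed local Artinian ring in which $s$ is odd, $5\le s$, and $\socle(R)\cap\m^{s-1}=\m^s$. This paper gives a simpler proof of their theorem, which is stated in full as Theorem~\ref{main}. As in \cite{KSV}, the residue field is arbitrary and $R$ need not contain a field.

Write $R=Q/I$, with $(Q,\n,k)$ regular and $I\subseteq\n^2$. Choose $h\in I$ of least $\n$-adic order $t$, and let $P=Q/(h)$. The substantial case is $s=2t-1$, where one must show that $P\to R$ is Golod and then find the denominator. The proof in \cite{KSV} develops a duality between powers of $\m$ and the socle. It deduces that the associated graded ring is compressed, and imports the shape of the Betti table of that ring from \cite{FL}. After a field extension and a change of coordinates, an inductive construction factors certain Koszul cycles. The denominator requires a further induction, which is part of a calculation of the kernel of $\Tor^Q(R,k)\to\Tor^P(R,k)$. Two later papers are closely related. Croll et al.\ \cite[Rem.~4.8]{C} recover the Golod homomorphism for level rings from a condition on Koszul cycles, and refer to \cite{KSV} for the fact that the condition holds. Gupta \cite{Gup} gives another proof of the Gorenstein case, using Poincar\'e duality in Koszul homology.

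We replace these steps with two statements about the submodules $E_j=0:_E\n^j$ of the injective hull $E$ of $k$ over $Q$.
\begin{enumerate}[\rm(a)]
\item If $R$ is compressed, then $\m^t$ is a direct sum of modules $E_j$ (Lemma~\ref{split}). The proof is a comparison of lengths.
\item The inclusion $E_{t-1}\subseteq E_t$ induces zero on $\Tor^P(-,k)$ (Lemma~\ref{overP}). The proof applies the square of Tate's differential with coefficients in $E_{t+1}$. This is not a $P$-module, so the square is not zero, and its image supplies the boundaries that are needed.
\end{enumerate}
By (a), the inclusion $\m^{2t-2}\subseteq\m^{t-1}$ factors through copies of the inclusion in (b). The Golod property follows, and the denominator is read from two long exact sequences.

The plan of building a trivial Massey operation with coefficients in $\m^{t-1}$ is that of \cite[Lem.~1.2]{RS}, where it is traced to \cite{Lo} and \cite{AIS}. For Gorenstein rings, (a) follows from \cite[Prop.~4.2]{RS} and is made explicit by Christensen and Veliche \cite[Prop.~2.6]{CV}. For algebras over a field, the length count behind (a) is dual to the familiar count with inverse systems \cite{I84}. When $E_t$ occurs as a power of the maximal ideal in a compressed Gorenstein quotient of $P$ with $s\neq 3$, statement (b) is contained in \cite[Thm.~3.3 and \S5]{RS}. The contribution of the present paper is the direct proof of (b), which does not involve $R$, and the reduction of the theorem to (b) by means of (a). Apart from textbook material, we quote only Tate's resolution (\ref{tate}) and two general properties of Golod homomorphisms (\ref{quoted}).

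Section~\ref{prelim} fixes notation. Statement (a) is proved in Section~\ref{comp} and statement (b) in Section~\ref{maps}. Section~\ref{golod} turns (b) into a criterion for $P\to R$ to be Golod, and Section~\ref{final} applies the criterion.

\section{Notation and standard facts.}\label{prelim}

Local rings are commutative and Noetherian, $\lambda$ denotes length, and $\socle(N)$ is the submodule of $N$ annihilated by the maximal ideal.

\begin{definition}\cite[Def.~2.5]{KSV}\label{def}
Let $(R,\m,k)$ be a local Artinian ring of embedding dimension $e\ge1$. Its \emph{top socle degree} is the integer $s$ with $\m^s\ne0=\m^{s+1}$. Put
$$q_i=\binom{e-1+i}{i}\quad\text{and}\quad c_\ell=\dim_k\frac{\socle(R)\cap\m^\ell}{\socle(R)\cap\m^{\ell+1}}.$$
The ring $R$ is \emph{compressed} if
$$\dim_k(\m^i/\m^{i+1})=\min\Big\{q_i,\ \sum_{\ell=i}^sc_\ell\,q_{\ell-i}\Big\}\quad\text{for }0\le i\le s.$$
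\end{definition}

By Cohen's structure theorem, every local Artinian ring other than a field has a presentation of the following kind.

\begin{data}\label{data}
Let $(Q,\n,k)$ be a regular local ring of dimension $e\ge1$, let $I\subseteq\n^2$ be an $\n$-primary ideal, and set $R=Q/I$ and $\m=\n/I$. Let $t\ge2$ be the integer with $I\subseteq\n^t$ and $I\not\subseteq\n^{t+1}$. Fix any $h\in I\setminus\n^{t+1}$, and set
$$P=Q/(h)\quad\text{and}\quad J=\m^{t-1}.$$
Unadorned tensor products are over $Q$. The ring $\bigoplus_i\n^i/\n^{i+1}$ is a polynomial ring in $e$ variables, so $\dim_k(\n^i/\n^{i+1})=q_i$.
\end{data}

\begin{chunk}\label{matlis}
Let $E$ be the injective hull of $k$ over $Q$, let $(-)^\vee=\Hom_Q(-,E)$, and let
$$E_j=0:_E\n^j\cong(Q/\n^j)^\vee.$$
Then $E_1\cong k$, and $\n^iE_j\subseteq E_{j-i}$ for $0\le i\le j$. Matlis duality \cite[\S3.2]{BH} preserves lengths and annihilators; thus,
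$$\lambda(E_j)=q_0+\dots+q_{j-1}\quad\text{and}\quad\ann_Q(E_j)=\n^j.$$
\end{chunk}

\begin{chunk}\label{koszul}
Let $(K,\partial)$ be the Koszul complex on a minimal generating set of $\n$. For each $Q$-module $N$ one has $\Tor^Q_i(N,k)=\HH_i(N\otimes K)$. The cycles of degree $e$ in $N\otimes K$ form the module $\socle(N)\otimes K_e$, so $\Tor_e^Q(N,k)$ is naturally identified with $\socle(N)$. The self-duality of $K$ \cite[Prop.~1.6.10]{BH} and the exactness of $(-)^\vee$ give isomorphisms
\begin{equation}\label{dual}
\Tor_i^Q(N^\vee,k)\cong\Tor^Q_{e-i}(N,k)^\vee
\end{equation}
which are natural in $N$.
\end{chunk}

\begin{chunk}\label{tate}
Choose $g\in\n^{t-1}K_1$ with $\partial(g)=h$. Let $T=\bigoplus_{j\ge0}KY^{(j)}$ be the algebra obtained by adjoining to $K$ a divided power variable $Y$ of degree $2$. It is a free $Q$-module. Define $Q$-linear operators on $T$ by
$$\partial(aY^{(j)})=\partial(a)Y^{(j)},\qquad\theta(aY^{(j)})=aY^{(j-1)},\qquad D=\partial+g\theta,$$
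where $a\in K$ and $Y^{(-1)}=0$. These operators act on $N\otimes T$ for every $Q$-module $N$. Note that $D(T)\subseteq\n T$ and that $\theta$ is surjective. The operator $\theta$ commutes with $\partial$ and with multiplication by $g$; also, $g^2=0$ and $\partial(ga)+g\partial(a)=ha$. Therefore,
\begin{equation}\label{square}
D^2=h\theta.
\end{equation}
(In other words, $\theta$ lifts the operator of Eisenbud \cite{Ei}.) Tate's theorem \cite[Thm.~4]{Ta} asserts that the differential graded algebra $(P\otimes T,D)$ is a free resolution of $k$ over $P$. It is minimal because $D(T)\subseteq\n T$. Hence
$$\Tor_i^P(N,k)=\HH_i(N\otimes T,D)$$
for each $P$-module $N$. If $\n^{t-1}N=0$, then $D=\partial$ on $N\otimes T$. It follows that, for finitely generated $N$,
\begin{equation}\label{change}
\n^{t-1}N=0\implies(1-z^2)\,\Po^P_N(z)=\Po^Q_N(z).
\end{equation}
\end{chunk}

\section{The ideal $\m^t$ of a compressed ring.}\label{comp}

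The hypothesis ``compressed'' enters the proof of Theorem~\ref{main} only through the next lemma.

\begin{lemma}\label{split}
Adopt Data~{\rm\ref{data}}. If $R$ is compressed with top socle degree $s$, then there is an isomorphism of $Q$-modules
$$\m^t\cong\bigoplus_{\ell=t}^s(E_{\ell-t+1})^{c_\ell},$$
and $s\le2t-1$.
\end{lemma}

\begin{proof}
Both assertions are trivial if $s<t$, so assume $t\le s$. For $t\le\ell\le s$, the image of $\socle(R)\cap\m^\ell$ in $\m^t/\m^{\ell+1}$ is isomorphic to $k^{c_\ell}$. Embed it in $E^{c_\ell}$, and use injectivity to extend the embedding to a homomorphism
$$f_\ell:\m^t/\m^{\ell+1}\to E^{c_\ell}.$$
The source is annihilated by $\n^{\ell-t+1}$, so the image lies in $(E_{\ell-t+1})^{c_\ell}$. Together, the $f_\ell$ define
$$f:\m^t\to\bigoplus_{\ell=t}^s(E_{\ell-t+1})^{c_\ell}.$$
A non-zero element of $\socle(\m^t)$ lies in $\m^\ell\setminus\m^{\ell+1}$ for some $\ell$, and $f_\ell$ does not kill its class. Thus $\ker f$ has zero socle, and $f$ is injective.

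We compare lengths. Let $x\in\n\setminus\n^2$ and $t\le i\le s$. The class of $hx^{i-t}$ is a non-zero element in the kernel of the surjection $\n^i/\n^{i+1}\to\m^i/\m^{i+1}$. So $\dim_k(\m^i/\m^{i+1})<q_i$, and the minimum in Definition~\ref{def} equals its second entry. Consequently,
$$\lambda(\m^t)=\sum_{i=t}^s\sum_{\ell=i}^sc_\ell\,q_{\ell-i}=\sum_{\ell=t}^sc_\ell\,\lambda(E_{\ell-t+1}),$$
and $f$ is an isomorphism.

Finally, $c_s\ne0$ and $h\m^t=0$, so $h\in\ann_Q(E_{s-t+1})=\n^{s-t+1}$. This forces $s-t+1\le t$.
\end{proof}

\section{Maps of Tor which are zero.}\label{maps}

This section concerns only $Q$ and $h$. We study the surjection $Q/\n^t\to Q/\n^{t-1}$ and its Matlis dual, the inclusion $E_{t-1}\subseteq E_t$, first over $Q$ and then over $P$. Part (a) of each lemma is known \cite[Lem.~1.4]{RS}; we include direct proofs.

\begin{lemma}\label{overQ}
Adopt Data~{\rm\ref{data}}.
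\begin{enumerate}[\rm(a)]
\item The map $\Tor_i^Q(Q/\n^t,k)\to\Tor_i^Q(Q/\n^{t-1},k)$ is zero for $1\le i$.
\item The map $\Tor_i^Q(E_{t-1},k)\to\Tor_i^Q(E_t,k)$ is zero for $i<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) says that, for $a\in K_i$ with $1\le i$,
\begin{equation}\label{lift}
\partial(a)\in\n^tK\implies a\in\n^{t-1}K+\partial(K).
\end{equation}
Suppose that $\partial(a)\in\n^tK$ and that $a\in\n^jK_i$ for some $j\le t-2$. The class of $a$ in $\n^jK_i/\n^{j+1}K_i$ is then a cycle in the Koszul complex on the variables of the polynomial ring $\bigoplus_\ell\n^\ell/\n^{\ell+1}$. That complex is exact in positive homological degrees. Hence we may subtract a boundary from $a$ to move it into $\n^{j+1}K_i$, and this does not change $\partial(a)$. Start at $j=0$ and repeat to obtain \eqref{lift}. Assertion (b) follows from (a) by \eqref{dual}.
\end{proof}

Over $P$, the restriction $i<e$ in (b) disappears. This is the central step of the paper.

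\begin{lemma}\label{overP}
Adopt Data~{\rm\ref{data}}.
\begin{enumerate}[\rm(a)]
\item The map $\Tor_i^P(Q/\n^t,k)\to\Tor_i^P(Q/\n^{t-1},k)$ is zero for $1\le i$.
\item The map $\Tor_i^P(E_{t-1},k)\to\Tor_i^P(E_t,k)$ is zero for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x=\sum_ja_jY^{(j)}\in T_i$ satisfy $D(x)\in\n^tT$. By \eqref{square},
$$h\theta(x)=D(D(x))\in\n^{t+1}T.$$
Since $h\notin\n^{t+1}$, no coordinate of $\theta(x)$ is a unit; that is, $\theta(x)\in\n T$. Hence $\partial(x)=D(x)-g\theta(x)$ is in $\n^tT$. By \eqref{lift}, each $a_j$ of positive degree lies in $\n^{t-1}K+\partial(K)$. If $a_j$ has degree zero, then $1\le j$, so $a_j$ is a coefficient of $\theta(x)$ and lies in $\n=\partial(K_1)$. Therefore,
$$x\in\n^{t-1}T+\partial(T)=\n^{t-1}T+D(T).$$

\smallskip\noindent(b) We work inside $E\otimes T$. Let $x=\sum_ja_jY^{(j)}\in E_{t-1}\otimes T_i$ satisfy $D(x)=0$. As $D=\partial$ on $E_{t-1}\otimes T$, each $a_j$ is a cycle of $E_{t-1}\otimes K$. If $a_j$ has degree less than $e$, then it lies in $\partial(E_t\otimes K)$ by Lemma~\ref{overQ}(b). If it has degree $e$, then it lies in $E_1\otimes K$ by \ref{koszul}. The operator $D-\partial=g\theta$ carries $E_t\otimes T$ into $E_1\otimes T$; hence
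$$x\in\partial(E_t\otimes T)+E_1\otimes T=D(E_t\otimes T)+E_1\otimes T.$$
Now $hE_{t+1}$ is contained in the simple module $E_1$ because $h\in\n^t$, and it is non-zero because $h\notin\n^{t+1}$. So $hE_{t+1}=E_1$. Use the surjectivity of $\theta$, then \eqref{square}, and then $D(T)\subseteq\n T$, to see that
$$E_1\otimes T=h\theta(E_{t+1}\otimes T)=D^2(E_{t+1}\otimes T)\subseteq D(E_t\otimes T).$$
Thus $x\in D(E_t\otimes T)$.
\end{proof}

\section{Golod homomorphisms.}\label{golod}

We use the same definition as \cite{RS} and \cite{KSV}. After recalling it and its standard consequences, we prove Proposition~\ref{criterion}, which delivers the Golod homomorphism and the denominator together.

\begin{definition}\cite{Gul}\label{massey}
Let $S\to R$ be a surjection of local rings with residue field $k$, and let $\m$ be the maximal ideal of $R$. Let $\mathcal D$ be the minimal free resolution of $k$ over $S$, as a differential graded algebra with divided powers, and let $(\A,\delta)$ be $R\otimes_S\mathcal D$. Write $\bar x=(-1)^{i+1}x$ for $x\in\A_i$. The surjection is \emph{Golod} if, for a homogeneous $k$-basis $U$ of $\HH_{\ge1}(\A)$, there is a function $\mu:\bigsqcup_{n\ge1}U^n\to\m\A$ with homogeneous values such that $\mu(u)$ is a cycle representing $u$, for each $u\in U$, and
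\begin{equation}\label{tmo}
\delta\mu(u_1,\dots,u_n)=\sum_{i=1}^{n-1}\overline{\mu(u_1,\dots,u_i)}\,\mu(u_{i+1},\dots,u_n)\quad\text{for }2\le n.
\end{equation}
\end{definition}

\begin{chunk}\label{quoted}
Let $S\to R$ be a surjective Golod homomorphism.
\begin{enumerate}[\rm(a)]
\item (Gulliksen \cite[Prop.~1]{Gul}.) One has
$$\Po^R_k(z)=\frac{\Po^S_k(z)}{1-z(\Po^S_R(z)-1)}.$$
\item (Levin; see \cite[Prop.~5.18]{AKM}.) If $S$ is a complete intersection, possibly regular, of embedding dimension $e$, then $d(z)=(1+z)^e/\Po^R_k(z)$ is a polynomial, and $d(z)\Po^R_M(z)\in\mathbb Z[z]$ for every finitely generated $R$-module $M$.
\end{enumerate}
\end{chunk}

\begin{chunk}
In Data~\ref{data}, the map $R\to R/J=Q/\n^{t-1}$ factors through $Q/\n^t$. Lemmas~\ref{overQ}(a) and \ref{overP}(a) therefore show, for $S=Q$ and for $S=P$, that
\begin{equation}\label{zero}
\Tor_i^S(R,k)\to\Tor_i^S(R/J,k)\quad\text{is zero for }1\le i.
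\end{equation}
\end{chunk}

The next lemma is needed in both cases of Theorem~\ref{main}. Its proof is the argument of \cite[Lem.~1.2]{RS}.

\begin{lemma}\label{build}
Adopt Data~{\rm\ref{data}}, and let $S$ be $Q$ or $P$. If the map $\Tor_i^S(J^2,k)\to\Tor_i^S(J,k)$ is zero for all $i$, then $S\to R$ is Golod.
\end{lemma}

\begin{proof}
We construct $\mu$ with values in $J\A$, by induction on $n$. By \eqref{zero}, each $u\in U$ is represented by a cycle $\mu(u)\in J\A$. Let $2\le n$, abbreviate $\mu(u_i,\dots,u_j)$ to $\mu_{i,j}$, and let $w$ be the right side of \eqref{tmo}. Then $w\in J^2\A$. The rules $\delta(\bar xy)=-\overline{\delta x}\,y-x\,\delta y$ and $\overline{\bar xy}=-x\bar y$, together with \eqref{tmo} for shorter sequences, give
$$\delta w=\sum_{1\le j<i<n}\mu_{1,j}\,\overline{\mu_{j+1,i}}\,\mu_{i+1,n}-\sum_{1\le i<j<n}\mu_{1,i}\,\overline{\mu_{i+1,j}}\,\mu_{j+1,n}=0.$$
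The hypothesis says that every cycle of $J^2\A$ is a boundary in $J\A$. So we may choose $\mu_{1,n}\in J\A$ with $\delta\mu_{1,n}=w$.
\end{proof}

The ring in the following criterion need not be compressed. The dimension count in the proof is of the kind used in \cite[Lem.~2.3]{RS}.

\begin{proposition}\label{criterion}
Adopt Data~{\rm\ref{data}}. Suppose that $R$ has an ideal $W$, isomorphic to a direct sum of copies of $E_t$, with
$$J^2\subseteq\m W\quad\text{and}\quad W\subseteq J.$$
Then $P\to R$ is Golod and, with $r=\dim_k(\socle(R)\cap J^2)$,
$$\Po^R_k(z)=\frac{(1+z)^e}{1-z(\Po^Q_R(z)-1)+rz^{e+1}(1+z)}.$$
\end{proposition}

\begin{proof}
Identify $W$ with $(E_t)^c$. Since $\n E_t\subseteq E_{t-1}$, there are inclusions
\begin{equation}\label{chain}
J^2\subseteq(E_{t-1})^c\subseteq(E_t)^c\subseteq J.
\end{equation}
For $S=Q$ or $S=P$, set
$$\rho^S=\sum_i\operatorname{rank}\big(\Tor_i^S(J^2,k)\to\Tor_i^S(J,k)\big)\,z^i.$$
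By \eqref{chain} and Lemma~\ref{overP}(b), $\rho^P=0$; so $P\to R$ is Golod by Lemma~\ref{build}. By \eqref{chain} and Lemma~\ref{overQ}(b), only $i=e$ contributes to $\rho^Q$. In that degree the map is the inclusion $\socle(J^2)\subseteq\socle(J)$. Thus $\rho^Q=rz^e$.

Count dimensions in the long exact sequences of $\Tor^S(-,k)$ for $J\subseteq R$ and for $J^2\subseteq J$. In the first, use \eqref{zero} and the bijectivity of $\Tor_0^S(R,k)\to\Tor_0^S(R/J,k)$. The results are
\begin{align*}
z\,\Po^S_J&=(\Po^S_{R/J}-1)+z(\Po^S_R-1)\quad\text{and}\\
\Po^S_{J/J^2}&=(\Po^S_J-\rho^S)+z(\Po^S_{J^2}-\rho^S).
\end{align*}
Eliminate $\Po^S_J$ to obtain
\begin{equation}\label{count}
1-z(\Po^S_R-1)+z(1+z)\rho^S=\Po^S_{R/J}-z\,\Po^S_{J/J^2}+z^2\,\Po^S_{J^2}.
\end{equation}
The ideal $\n^{t-1}$ annihilates $R/J$ and $J/J^2$, and it annihilates $J^2$ by \eqref{chain}. According to \eqref{change}, the right side of \eqref{count} for $S=Q$ is $1-z^2$ times the right side for $S=P$. The same is then true of the left sides:
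$$1-z(\Po^Q_R-1)+rz^{e+1}(1+z)=(1-z^2)\big(1-z(\Po^P_R-1)\big).$$
Also, $(1+z)^e=(1-z^2)\Po^P_k$, again by \eqref{change}. The formula for $\Po^R_k$ now follows from \ref{quoted}(a).
\end{proof}

\section{Proof of the main result.}\label{final}

It remains to observe that Lemma~\ref{split} provides the ideal $W$ of Proposition~\ref{criterion}.

\begin{theorem}[Kustin, \c{S}ega, and Vraciu]\label{main}
Adopt Data~{\rm\ref{data}}. Suppose that $R$ is compressed, that its top socle degree $s$ is odd and at least $5$, and that $\socle(R)\cap\m^{s-1}=\m^s$. Let $c_s=\dim_k\m^s$.
\begin{enumerate}[\rm(a)]
\item One has $s\le2t-1$.
\item If $s<2t-1$, then $Q\to R$ is Golod. If $s=2t-1$, then $P\to R$ is Golod.
\item The polynomial
$$d_R(z)=\begin{cases}1-z(\Po^Q_R(z)-1),&\text{if }s<2t-1,\\
1-z(\Po^Q_R(z)-1)+c_sz^{e+1}(1+z),&\text{if }s=2t-1,\end{cases}$$
satisfies $d_R(z)\Po^R_k(z)=(1+z)^e$, and $d_R(z)\Po^R_M(z)\in\mathbb Z[z]$ for every finitely generated $R$-module $M$.
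\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (a) is part of Lemma~\ref{split}. In view of \ref{quoted}(b), it suffices to prove (b) and the formula for $\Po^R_k(z)$.

Suppose that $s<2t-1$. Since $s$ is odd, $s\le2t-3$, and so $J^2=0$. Lemma~\ref{build} shows that $Q\to R$ is Golod, and \ref{quoted}(a) gives the formula. (This case goes back to L\"ofwall \cite{Lo}.)

Suppose that $s=2t-1$. The hypothesis on the socle says that $c_{s-1}=0$. By Lemma~\ref{split}, $\m^t=W\oplus N$, where $W\cong(E_t)^{c_s}$ and $N$ is a direct sum of modules $E_j$ with $j\le t-2$. In particular, $W\subseteq J$ and $\m^{t-2}N=0$. The hypothesis $5\le s$ says that $1\le t-2$; hence
$$J^2=\m^{t-2}\m^t=\m^{t-2}W\subseteq\m W.$$
Proposition~\ref{criterion} applies, with $r=\dim_k(\socle(R)\cap\m^{s-1})=c_s$.
\end{proof}

The same criterion covers the part of the theorem of Rossi and \c{S}ega in which $s$ is even.

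\begin{remark}
Let $R$ be compressed and Gorenstein, with $2\le e$ and $s$ even. Its Hilbert function is $\min\{q_i,q_{s-i}\}$, so $s=2t-2$. The ideal $J$ has a simple socle and is annihilated by $\n^t$; thus it embeds in $E_t$. Its length is $q_0+\dots+q_{t-1}$, so $J\cong E_t$. Proposition~\ref{criterion}, with $W=J$ and $r=1$, gives the Golod homomorphism and the denominator found in \cite{RS}.
\end{remark}

\end{document}
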